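# A characterization of standard posets, with integral weight bases in all Lie types

Claude

*Autonomous unpublished manuscript*

## Abstract

Proctor and Strayer call a colored poset standard when certain monomials in its raising operators, indexed by bounded $P$-partitions, give integral bases for the cyclic modules inside the symmetric powers of its representation. They proved that finite $\Gamma$-colored $d$-complete posets are standard when $\Gamma$ is simply laced, and Strayer conjectured the same for every Dynkin diagram. We determine all standard posets. An arbitrarily colored poset with finite principal ideals is standard if and only if it satisfies three elementary axioms, and the symmetric square alone decides the question. In particular, a finite poset has a standard coloring if and only if it is $d$-complete. The conjecture follows, as does its extension to infinite posets. We obtain integral weight bases for the Demazure modules of all dominant minuscule heaps and for modules of affine algebras built from full heaps. The proof of the characterization is self-contained and uses no Lie theory beyond $\mathfrak{sl}_2$.

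## 1 Introduction

The order ideals of a colored poset $P$ span a vector space $V$, on which each color acts by adjoining an element of that color to an ideal. Suitable posets produce in this way the minuscule representations of the simple Lie algebras, together with their Kac–Moody analogs [Gr1, Gr2, Str1, Str2, Str3]. An $m$-multichain of ideals determines a product of divided powers of these operators, and hence a "stackwise" vector in $S^mV$. The poset is *standard* if, for all $m$, these vectors are an integral basis for what the divided powers generate from $m$ copies of the empty ideal. This notion is studied in [Str4], which reports joint work of M.C. Strayer and R.A. Proctor and completes a 1993 manuscript of Proctor that we have not seen. Its main result is the following.

**Theorem 1.1** (Proctor–Strayer [Str4, Thm. 8.1]). *A finite poset that is $\Gamma$-colored $d$-complete for a simply laced Dynkin diagram $\Gamma$ is standard.*

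Remark 8.2 of [Str4] conjectures that "simply laced" can be omitted. We prove this as a consequence of a necessary and sufficient condition which involves no Dynkin diagram. Our main result, Theorem 8.1, says that a colored poset with finite principal ideals is standard exactly when the following hold:

- Elements of equal color are comparable.
- Elements in a covering relation have different colors.
- Every convex copy of a double tailed diamond without its top can be completed by an element that has the color of the bottom and covers nothing outside the copy.

These conditions already follow if the stackwise vectors are bases over $\mathbb C$ for a single $m\ge 2$. The table locates our results relative to Theorem 1.1.

| | $\Gamma$-colored $d$-complete, $\Gamma$ simply laced | $\Gamma$-colored $d$-complete, any $\Gamma$ | Any coloring (if and only if) |
|---|---|---|---|
| Finite | Theorem 1.1 | Theorem 8.5 (conjectured in [Str4]) | Theorem 8.1 |
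| Infinite | Theorem 8.5 | Theorem 8.5 | Theorem 8.1, Corollary 8.4 |

Forgetting the colors gives a new description of Proctor's $d$-complete posets [Pr1, PrSc]: they are the finite posets that have a standard coloring (Corollary 8.2).

Bases indexed by multichains go back to Seshadri [Ses], and Littelmann [Lit] constructed standard monomial bases for all symmetrizable Kac–Moody algebras. In finite simply laced type, Dranowski, Elek, Kamnitzer, and Morton-Ferguson [DEKM] model the relevant Demazure crystals by bounded $P$-partitions. For minuscule flag varieties of every type, Spacek and Wang [SpWa] show that the Plücker coordinates form a Khovanskii basis whose Newton–Okounkov body is the order polytope. This is closely related, by duality and over $\mathbb C$, to the minuscule case of our Theorem 9.1. Multichains in an infinite distributive lattice index the basis of Sottile and Sturmfels [SoSt] for the quantum Grassmannian. Rush [Rus] recently gave different bases for $m=2$ in the simply laced minuscule case. All of these works begin with a given representation or variety. The only converse known to us is [Str4, Prop. 4.6], which characterizes linear independence of the stackwise vectors.

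Sections 2 and 3 contain the definitions. Section 4 proves a unitriangularity statement which makes integrality automatic, and Section 5 develops the structure of the posets satisfying our axioms. Sufficiency of the axioms is proved in Section 6, without using Theorem 1.1, and necessity in Section 7. The main result and the conjecture are in Section 8. Section 9 applies them to representations.

## 2 Combinatorial definitions

All posets are locally finite. We write $u\to v$ when $v$ covers $u$. Then $u$ is a *lower cover* of $v$, $v$ is an *upper cover* of $u$, and the two are *neighbors*. The ideal generated by $S$ is ${\downarrow}S$. A poset is *finitary* if its principal ideals are finite. If $S$ is convex, then ${\downarrow}S-S$ is an ideal, and $S$ is an ideal of the complementary filter.

For $k\ge3$ and $r=k-2$, the *double tailed diamond* $d_k$ is the poset

$$w_r\to\cdots\to w_1\to\{x,y\}\to z_1\to\cdots\to z_r. \tag{2.1}$$

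A *$d_k$-interval* is an interval isomorphic to $d_k$. A *$d_k^-$-set* is a convex subset isomorphic to $d_k-\{z_r\}$.

**Definition 2.1** ([Pr1, PrSc]). A finite poset is *$d$-complete* if the following hold for all $k\ge3$.

> (D1) Each $d_k^-$-set becomes a $d_k$-interval on adjoining some element that covers its maximal elements.
>
> (D2) The top of a $d_k$-interval has no lower cover outside that interval.
>
> (D3) No two $d_k^-$-sets differ only in their least elements.

A *coloring* of $P$ is a map $\kappa$ from $P$ onto a set $\Gamma$, which may be infinite and need carry no structure. Put $P_a=\kappa^{-1}(a)$. Of our three axioms, the first two come from [Str4]. We call the third *free completion*.

> (EC) Each $P_a$ is a chain.
>
> (ND) Neighbors have different colors.
>
> (FC) For each $k\ge 3$ and each $d_k^-$-set $S$, there is an element whose color is that of the least element of $S$ and whose lower covers are exactly the maximal elements of $S$.

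The remaining definitions are needed only in Sections 8 and 9. A *Dynkin diagram* is a finite set $\Gamma$ with a generalized Cartan matrix $[\theta_{ab}]$. Colors $a,b$ are *adjacent* if $\theta_{ab}<0$ and *distant* if $\theta_{ab}=0$. For a coloring by a Dynkin diagram, consider these properties.

> (NA) The colors of any two neighbors are adjacent.
>
> (AC) If $a$ and $b$ are adjacent, each element of $P_a$ is comparable to each element of $P_b$.
>
> (ICE2) If $u<u'$ are consecutive in $P_a$, then $\sum_{u<t<u'}-\theta_{\kappa(t),a}=2$.
>
> (UCB1) If $u$ is maximal in $P_a$, then $\sum_{t>u}-\theta_{\kappa(t),a}\le1$.
>
> (LCB1) If $u$ is minimal in $P_a$, then $\sum_{t<u}-\theta_{\kappa(t),a}\le1$.

**Definition 2.2** ([Str2, Str3]). A poset satisfying EC, NA, AC, ICE2, and UCB1 is *$\Gamma$-colored $d$-complete*. It is *$\Gamma$-colored minuscule* if LCB1 holds too. A *full heap* is a $\Gamma$-colored $d$-complete poset in which every $P_a$ is isomorphic to $\mathbb Z$.

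## 3 Standard posets

In Sections 3, 4, 6, and 7 the colored poset $P$ is finitary, and "ideal" means finite ideal. Let $V$ be the complex vector space with the ideals as a basis. For a color $a$, put $X_aI=\sum (I\cup\{u\})$, summed over the minimal elements $u$ of $P-I$ of color $a$. We say that $I$ *accepts* $a$ if $X_aI\neq0$. Under EC the sum has at most one term. (If EC fails we allow formal infinite sums. Every coefficient that arises below is still finite.)

Fix $m\ge1$. The tuples $(I_1,\dots,I_m)$ of ideals form a basis of $V^{\otimes m}$, and $I^m$ denotes $(I,\dots,I)$. An operator on $V$ acts on $V^{\otimes m}$ by the sum of its actions on the $m$ slots. Write $X_a^{(n)}=X_a^n/n!$, and let $\mathcal V^m$ be the set of all vectors

$$X_{b_k}^{(n_k)}\cdots X_{b_1}^{(n_1)}\,\emptyset^m .$$

Let $M=M^m(P)$ be its complex span. These vectors are symmetric tensors. The projection $V^{\otimes m}\to S^mV$ is injective on symmetric tensors and commutes with the $X_a$, so our setting is equivalent to the multiset setting of [Str4].

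A *$P$-partition bounded by $m$* is a finitely supported order reversing map $\psi:P\to\{0,\dots,m\}$. Such maps correspond to *flags* $I_1\supseteq\dots\supseteq I_m$ of ideals by $I_j=\{u:\psi(u)\ge j\}$. A *linear extension* is any total order $\prec$ refining the order of $P$. If $x_1\prec\dots\prec x_p$ is the support of $\psi$, then the *$m$-stackwise vector* of $\psi$ is

$$v_\psi=X_{\kappa(x_p)}^{(\psi(x_p))}\cdots X_{\kappa(x_1)}^{(\psi(x_1))}\,\emptyset^m .$$

**Definition 3.1.** The colored poset $P$ is *standard* if, for all $m\ge1$ and all linear extensions, the $v_\psi$ are linearly independent and each vector of $\mathcal V^m$ is an integer combination of them.

For finite $P$ this is [Str4, Def. 3.3].

**Example 3.2.** Let $P$ be $w\to\{x,y\}$ with distinct colors $a,b,c$, and let $m=2$. The only stackwise vector that uses $a$ twice and $b,c$ once each is

$$X_cX_bX_a^{(2)}\emptyset^2=(wxy,w)+(w,wxy)+(wx,wy)+(wy,wx).$$

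But $X_aX_cX_bX_a\emptyset^2=(wxy,w)+(w,wxy)$. So $P$ is not standard. Section 7 shows that every failure of FC causes such an obstruction.

## 4 Lexicographic order, linear independence, and integrality

Until Lemma 4.3 we assume EC and ND. The *census* $c(T)$ of a finite subset $T$ is the vector with entries $c_a(T)=|T\cap P_a|$. The census of a tuple is the sum of the censuses of its ideals, and the census of a $P$-partition is that of its flag. We write $|\beta|$ for the sum of the entries of a census $\beta$, and $\epsilon_a$ for the unit vector at $a$.

An ideal meets each chain $P_a$ in an initial segment. Hence ideals satisfy

$$I\subseteq J\iff c(I)\le c(J)\text{ entrywise}. \tag{4.1}$$

Thus the census grades $M$ by finite dimensional subspaces $M_\beta$.

By EC and ND we have $X_a^2=0$ on $V$. So $X_a^{(n)}$ acts on a tuple by applying $X_a$ in $n$ distinct slots and summing over the choices of slots. In particular, the vectors of $\mathcal V^m$ have integer coordinates, and $L^m\in\mathcal V^m$ for each ideal $L$. Adjoining $L$ to every ideal of $P-L$ therefore identifies $M^m(P-L)$ with the subspace of $M^m(P)$ generated from $L^m$.

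Introduce a commuting variable $p_I$ for each ideal $I$. We regard the monomial $f=p_{I_1}\cdots p_{I_m}$ as the functional on symmetric tensors that extracts the coefficient of $(I_1,\dots,I_m)$. Put $\psi_f=\sum_j\mathbf 1_{I_j}$. The monomial of the flag of a $P$-partition $\varphi$ is the *flag monomial* $p_\varphi$.

Fix a linear extension. For finitely supported functions on $P$, write $\psi<_{\rm lex}\varphi$ if $\psi$ is smaller at the $\prec$-first element where they differ. This total order is compatible with addition. The next lemma is a version of [Str4, Lem. 4.4] that keeps track of the leading coefficient; compare also the valuation in [SpWa].

**Lemma 4.1.** *Let $f$ be a monomial of degree $m$. If $f(v_\psi)\ne0$, then $\psi\le_{\rm lex}\psi_f$. If $\psi=\psi_f$, then $f(v_\psi)=1$.*

*Proof.* For a finite subset $T$, let $X_T$ apply the operators $X_{\kappa(t)}$, $t\in T$, in $\prec$-increasing order. Then

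$$v_\psi=\sum (X_{T_1}\emptyset,\dots,X_{T_m}\emptyset),$$

summed over the tuples of subsets with $\sum_j\mathbf 1_{T_j}=\psi$. Each $X_T\emptyset$ is zero or an ideal, and $X_I\emptyset=I$ for an ideal $I$.

Suppose that $X_T\emptyset=I$ with $T\ne I$. Then $c(T)=c(I)$, so for each $t\in T-I$ there is $s\in I-T$ of the same color. Necessarily $s<t$. Hence the first element at which $T$ and $I$ differ lies in $I$, and $\mathbf 1_T<_{\rm lex}\mathbf 1_I$. Adding over the slots proves both claims. □

Define the *defect*

$$\delta(P,\beta)=\dim M_\beta-\#\{P\text{-partitions bounded by }m\text{ of census }\beta\}.$$

**Proposition 4.2.** *Let $P$ satisfy EC and ND, and fix $m$.*

*(a) For any linear extension the $v_\psi$ are linearly independent, and any vector in their span with integer coordinates is an integer combination of them. In particular $\delta(P,\beta)\ge0$.*

*(b) The flag monomials are linearly independent as functionals on $M$.*

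*(c) The following are equivalent: the $v_\psi$ span $M$ for one linear extension; they do so for every linear extension; all defects vanish; no nonzero vector of $M$ is killed by all flag monomials.*

*Proof.* By Lemma 4.1, the finite matrix $[p_\varphi(v_\psi)]$, with $\varphi$ and $\psi$ of census $\beta$, is integral and unitriangular. So it has an integral inverse, which gives (a) and (b). It also shows that the flag monomials of census $\beta$ have a common kernel of dimension $\delta(P,\beta)$ on $M_\beta$. This gives (c). □

We include the short proof of the following part of [Str4, Prop. 4.6].

**Lemma 4.3.** *Let $P$ be any finitary colored poset and let $m\geq2$. If the $m$-stackwise vectors are linearly independent for every linear extension, then EC and ND hold.*

*Proof.* Otherwise there are elements $x,y$ of the same color that are incomparable or satisfy $x\to y$. Put $L={\downarrow}\{x,y\}-\{x,y\}$, and take a linear extension that begins with $L$, then $x$, then $y$. Let $\psi=2\cdot\mathbf 1_L+\mathbf 1_{\{x,y\}}$ and $\varphi=2\cdot\mathbf 1_{L\cup\{x\}}$. Then $v_\psi=2v_\varphi$. □

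## 5 Forks and diagonals

In this section $P$ is a locally finite poset satisfying EC. A *fork* with *base* $w_r$ is a convex subset of the form

$$w_r\to\cdots\to w_1\to\{x,y\},\qquad r\ge1,\quad x\neq y.$$

A *closure* of this fork is a sequence $z_1,\dots,z_r$ such that:

- $\kappa(z_j)=\kappa(w_j)$ for all $j$;
- the lower covers of $z_1$ are exactly $x$ and $y$;
- $z_{j-1}$ is the only lower cover of $z_j$ for $j\ge2$.

By convexity, $[w_j,z_j]$ is then the $d_{j+2}$-interval $\{w_j,\dots,w_1,x,y,z_1,\dots,z_j\}$. Distinct elements with the same lower covers are incomparable. So by EC a fork has at most one closure.

**Lemma 5.1.** *Suppose every fork has a closure.*

*(a) No element has three upper covers.*

*(b) An element $u$ is the base of at most one fork. If it is a base, let $\sigma(u)$ be the last term of the closure. The partial map $\sigma$ is injective.*

*(c) Each element $u$ is of one of the following types.*

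- *Type 0: $\sigma(u)$ is undefined, $u$ has at most one upper cover, and $\sigma$ is undefined at any such cover.*
- *Type 1: $u$ has a single upper cover $v$, both $\sigma(u)$ and $\sigma(v)$ are defined, and $\sigma(v)$ is the only lower cover of $\sigma(u)$.*
- *Type 2: $u$ has two upper covers, and they are exactly the lower covers of $\sigma(u)$.*

*Proof.* (a) Suppose $x,y,y'$ cover $w$. The closures $z$ of $\{w,x,y\}$ and $z'$ of $\{w,x,y'\}$ are distinct and have the same color. Say $z<z'$. Then $z\le x$ or $z\le y'$, and both are impossible since $z>x$.

(b) We show by induction on $j$ that a fork contains all upper covers of its element $w_j$. For $j=1$ this is (a). Suppose $j\ge2$ and $w_j$ has an upper cover $v\ne w_{j-1}$. The closure of $\{w_j,w_{j-1},v\}$ covers $w_{j-1}$, so it lies in the fork. Convexity then puts $v$ in the fork, which is absurd. It follows that a fork is recovered from its base by following upper covers up to the first branching.

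Suppose $\sigma(u)=\sigma(u')$ with $u\neq u'$. By EC we may assume $u<u'$. Then the double tailed diamond $[u,\sigma(u)]$ contains another one, $[u',\sigma(u)]$, with the same top and a different bottom. This is impossible, because the two tails of a double tailed diamond have equal length.

(c) An element with two upper covers is the base of a fork with $r=1$. Suppose $u$ has the single upper cover $v$. Then $u$ is a base if and only if $v$ is, since deleting or adjoining $u$ turns one fork into the other. In that case the closure for $u$ extends the closure for $v$. □

**Lemma 5.2.** *The axiom FC holds if and only if every fork has a closure. If FC holds and $P$ is finite, then $P$ is $d$-complete and the two ends of every $d_k$-interval have the same color.*

*Proof.* Assume FC, and suppose the terms $z_1,\dots,z_{j-1}$ of a closure have been found. Then $\{w_j,\dots,w_1,x,y,z_1,\dots,z_{j-1}\}$ is a $d_{j+2}^-$-set, and FC supplies $z_j$.

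From now on assume that every fork has a closure. Call a $d_k$-interval $[w,z]$ *stray* if $z\ne\sigma(w)$. Consider a stray interval, labeled as in (2.1), in which $z_j=\sigma(w_j)$ for all $j<r$. Put $z'=\sigma(w_r)$. Since $[w_r,z_r]$ and $[w_r,z']$ are both double tailed diamonds,

$$x\to z_1\to\cdots\to z_{r-1}\to\{z_r,z'\}\quad\text{and}\quad y\to z_1\to\cdots\to z_{r-1}\to\{z_r,z'\}$$

are forks. (For $r=1$, read $x\to\{z_1,z'\}$ and $y\to\{z_1,z'\}$.) Their closures have the form

$$t_1,\dots,t_{r-1},\sigma(x)\qquad\text{and}\qquad t_1,\dots,t_{r-1},\sigma(y). \tag{5.1}$$

In particular, $\sigma(x)$ and $\sigma(y)$ are distinct elements with the same lower covers.

Now let $S=\{w_n,\dots,w_1,x,y,z_1,\dots,z_{n-1}\}$ be a $d_{n+2}^-$-set. If $z_j=\sigma(w_j)$ for all $j<n$, then $\sigma(w_n)$ is the element required by FC. Otherwise let $r<n$ be least with $z_r\ne\sigma(w_r)$, and use the notation (5.1). Put $t_0=z'$ and $t_r=\sigma(x)$.

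We claim that for $0\le i<r$ the element $t_i$ has an upper cover $s_i$ whose set of lower covers differs from that of $t_{i+1}$. For $i=0$ take $s_0=\sigma(w_{r+1})$, which has one lower cover while $t_1$ has two. Given $s_i$ with $i+1<r$, the element $t_i$ has type 2. So $s_{i+1}=\sigma(t_i)$ covers $t_{i+1}$ and has two lower covers, while $t_{i+2}$ has one. This proves the claim. Now $t_{r-1}$ has the three upper covers $s_{r-1},\sigma(x),\sigma(y)$, contradicting Lemma 5.1(a). Hence FC holds.

Finally let $P$ be finite. If there is a stray interval, choose one whose bottom is maximal among such bottoms. Then (5.1) applies, and $[x,\sigma(y)]$ is a stray interval with a higher bottom. So there are none. Every $d_k$-interval is thus of the form $[w,\sigma(w)]$, which gives (D2) and the assertion on colors. Axiom (D1) follows from FC.

Suppose two $d_k^-$-sets differ only in their least elements $w\ne w'$. These have a common upper cover, so they are incomparable and have different colors. The element $z'$ supplied by FC for the second set makes $[w,z']$ a $d_k$-interval whose ends have different colors. This contradiction proves (D3). □

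Now let $P$ be finitary and satisfy EC, ND, and FC. A *diagonal* is a class of the equivalence relation generated by $u\sim\sigma(u)$. Since $\sigma$ is injective, a diagonal is a finite or infinite chain $u_1<u_2<\cdots$ with $\sigma(u_i)=u_{i+1}$. Each $P_a$ is a union of diagonals.

If we give each diagonal its own color, then EC and ND persist and closures remain closures. So FC persists as well. We call such a poset *canonically colored*. Filters and connected components of a canonically colored poset are canonically colored, since a filter containing the base of a fork contains the fork and its closure.

For a finite ideal $I$, put $h_a(I)=1$ if $I$ has a maximal element of color $a$, put $h_a(I)=-1$ if $I$ accepts $a$, and put $h_a(I)=0$ otherwise. The first two cases exclude each other because $X_a^2=0$. For finite $d$-complete posets, the term "diagonal" and the first assertion below appear in [NVW]; see Proposition 3.7 there.

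**Lemma 5.3.** *Let $P$ be canonically colored, and let $a$ be the color of a minimal element. Let $N$ be the set of all neighbors of elements of $P_a$. Then $N$ is a union of color classes other than $P_a$, and every finite ideal $I$ satisfies*

$$h_a(I)=-1+2c_a(I)-|I\cap N|. \tag{5.2}$$

*Proof.* Write $P_a=\{u_1<u_2<\cdots\}$, so that $u_1$ is minimal in $P$. By ND, the set $N$ misses $P_a$. Lemma 5.1(c) gives two rules, valid whenever $\sigma(u)$ is defined.

> (A) If $u\to v$, then $\sigma(u)$ covers $v$ or $\sigma(v)$.
>
> (B) If $v\to\sigma(u)$, then $u$ is covered by $v$ or $\sigma^{-1}(v)$.

Let $v\in N$ with $\sigma(v)$ defined. If $v\to u_i$, then $\sigma(v)\in N$ by (A). If $u_i\to v$, then $u_i$ does not have type 0. In type 1 we have $\sigma(v)\to u_{i+1}$. In type 2 we have $v\to u_{i+1}$, which is the previous case. So $\sigma(v)\in N$.

Conversely let $\sigma(v)\in N$. If $u_i\to\sigma(v)$, then $v\in N$ by (B). If $\sigma(v)\to u_i$, then $i\ge2$, and (B) gives $u_{i-1}\to\sigma(v)$ or $u_{i-1}\to v$. In both cases $v\in N$. Thus $N$ is a union of diagonals.

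Let $N_i$ consist of the upper covers of $u_i$ and, if $u_{i+1}$ exists, its lower covers. If $u_{i+1}$ exists, then $N_i$ has exactly two elements, both strictly between $u_i$ and $u_{i+1}$. Otherwise $N_i$ has at most one element. Since $u_1$ is minimal, the $N_i$ partition $N$.

Put $i=c_a(I)$. If $i=0$, then $I$ misses $N$ and accepts $a$, as (5.2) requires. If $i\ge1$, then $I$ contains $N_j$ for $j<i$ and misses $N_j$ for $j>i$. So the right side of (5.2) is $1-|I\cap N_i|$. Now $u_i$ is maximal in $I$ exactly when $|I\cap N_i|=0$, and $I$ accepts $a$ exactly when $|I\cap N_i|=2$. □

## 6 The spanning theorem

**Theorem 6.1.** *If a finitary poset $P$ satisfies EC, ND, and FC, then $\delta(P,\beta)=0$ for all $m$ and $\beta$.*

Fix $m$. We compare $P$ with the poset obtained by deleting one minimal element. The comparison is modeled on the rank one step in the Demazure character formula [Dem, Jos], of which only the following elementary inequality is needed. Let $X,Y,H$ be the usual basis of $\mathfrak{sl}_2$, and let subscripts denote $H$-eigenspaces.

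**Lemma 6.2.** *Let $E$ be a finite dimensional $\mathfrak{sl}_2$-module. Let $E'$ be a subspace stable under $X$ and $H$ with $E=\sum_{k\geq 0} Y^kE'$. Then for $n\ge0$,*

$$\dim E_n-\dim E_{n+2}\le\dim E'_n-\dim E'_{-n-2}.$$

*Proof.* We have $E_n=E'_n+YE_{n+2}$. Decomposing $E$ into irreducibles shows that $X^{n+1}$ maps $E_{-n-2}$ injectively into $YE_{n+2}$. Hence $E'_n\cap YE_{n+2}$ contains the subspace $X^{n+1}E'_{-n-2}$, which has the dimension of $E'_{-n-2}$. □

**Proposition 6.3.** *Let $P$ be canonically colored, let $w$ be a minimal element of color $a$, and suppose $\delta(P,\beta)>0$. Then at least one of the following holds.*

*(a) We have $\delta(P-w,\gamma)>0$ for some $\gamma$ with $|\gamma|<|\beta|$.*

*(b) We have $\delta(P-w,\beta)>0$, and in every tuple of ideals of $P$ of census $\beta$, each ideal accepts $a$.*

*Proof.* Put $X=X_a$ and $HI=h_a(I)I$. Let $Y$ delete from an ideal its maximal element of color $a$, giving $0$ if there is none. These operators make $V$ a direct sum of $\mathfrak{sl}_2$-modules of dimensions 1 and 2.

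For $b\ne a$, the operator $Y$ commutes with $X_b$. Indeed, let $I$ and $J=(I-u)\cup\{v\}$ be ideals, where $u\in I$ has color $a$ and $v\notin I$ has color $b$. Then $I\cap J$ and $I\cup J$ are ideals, so the two operations taking $I$ to $J$ can be done in either order.

Let $M'\subseteq M$ be the copy of $M^m(P-w)$ generated from $\{w\}^m$. By Lemma 5.3, the eigenvalue of $H$ on a tuple depends only on its census. So $M'$ is stable under $H$, as well as under all $X_b$. Therefore $\sum_kY^kM'$ is stable under all $X_b$, including $X_a$. It contains $Y^m\{w\}^m=m!\,\emptyset^m$, so it contains $M$.

Let $T$ be the span of the tuples whose census agrees with $\beta$ at all colors other than $a$. By (5.2), the $H$-eigenspaces of $T$ are its census components. The eigenvalues lie in $[-m,m]$, so $T$ is a finite dimensional $\mathfrak{sl}_2$-module. Put $E'=M'\cap T$ and $E=\sum_kY^kE'$. Then $E$ is a submodule containing $M\cap T$, and Lemma 6.2 applies to it.

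We next count flags. Let $g_n$ be the number of $P$-partitions $\psi$ whose flags lie in $T_n$, and let $g'_n$ count those that also have $\psi(w)=m$. We claim that

$$g_n=g_{-n}\qquad\text{and}\qquad g_n-g_{n+2}=g'_n-g'_{-n-2}. \tag{6.1}$$

It suffices to prove this among the $\psi$ with a fixed restriction to $P-P_a$. Write $P_a=\{u_1<u_2<\cdots\}$, with $u_1=w$. Let $\ell_i$ be the greatest value of $\psi$ on the upper covers of $u_i$, or $0$ if there are none. Let $\rho_i$ be its least value on the lower covers, or $m$ if there are none. By ND these numbers are fixed, and the values $\psi(u_i)$ range independently over the intervals $[\ell_i,\rho_i]$. We have $\rho_1=m$, and only finitely many $\rho_i$ are nonzero.

In the flag of $\psi$, the element $u_i$ is maximal in $\psi(u_i)-\ell_i$ ideals and can be adjoined to $\rho_i-\psi(u_i)$ ideals. So the flag has eigenvalue $\sum_i(2\psi(u_i)-\ell_i-\rho_i)$. Put $\chi_d=q^d+q^{d-2}+\dots+q^{-d}$. The generating functions by eigenvalue for the two counts are

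$$G(q)=\chi_{m-\ell_1}\prod_{i\ge2}\chi_{\rho_i-\ell_i},\qquad G'(q)=q^{m-\ell_1}\prod_{i\ge2}\chi_{\rho_i-\ell_i}.$$

Thus $G(q)=G(q^{-1})$ and $(q-q^{-1})G(q)=qG'(q)-q^{-1}G'(q^{-1})$. Comparing coefficients gives (6.1).

Put $\delta_n=\dim E_n-g_n$ and $\delta'_n=\dim E'_n-g'_n$. By Proposition 4.2(a) for $P-w$, we have $\delta'_n\ge0$. Lemma 6.2 and (6.1) now give $\delta_n-\delta_{n+2}\le\delta'_n$ for $n\ge0$. Also $\delta_n=\delta_{-n}$. Taking $n$ to be the eigenvalue belonging to $\beta$, we obtain

$$0<\delta(P,\beta)\le\delta_{|n|}\le\delta'_{|n|}+\delta'_{|n|+2}+\cdots .$$

So $\delta'_j>0$ for some $j\le m$. This number is $\delta(P-w,\gamma)$ for

$$\gamma=\beta+\left(\tfrac{j-n}{2}-m\right)\epsilon_a .$$

Since $n\ge-m$, either $|\gamma|<|\beta|$, or $\gamma=\beta$ and $n=-m$. A tuple has eigenvalue $-m$ only if each of its ideals accepts $a$. □

For finite canonically colored posets, Theorem 6.1 now follows by induction on $|P|$. In general we must rule out alternative (b) recurring forever.

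*Proof of Theorem 6.1.* Each $X_a$ is the sum of the raising operators of the diagonals contained in $P_a$. So passing to the canonical coloring can only enlarge $M$. If all defects vanish for the canonical coloring, then summing over the censuses that refine $\beta$ gives $\delta(P,\beta)\le0$, and hence $\delta(P,\beta)=0$. We may therefore work with canonically colored posets only.

Suppose $\delta(P,\beta)>0$, with $|\beta|$ least among all such posets. Different components of $P$ have disjoint sets of colors. Hence $M_\beta$ is the tensor product of the corresponding spaces for finitely many components, and the number of $P$-partitions factors in the same way. So we may assume that $P$ is connected.

Since $M_\beta$ consists of symmetric tensors and has positive defect, some tuple of census $\beta$ contains incomparable ideals $I$ and $J$. Put $K=I\cap J$. Replacing $I,J$ by $K,I\cup J$ gives another tuple of census $\beta$.

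*Claim.* Let $L$ be any ideal. Then $\delta(P-L,\beta)>0$. Moreover, each tuple of ideals of $P$ of census $\beta$ has a *translate* in $P-L$, meaning a tuple of ideals of $P-L$ with the same census in every slot.

This is trivial for $L=\emptyset$. Assume it for $L$, and let $w$ be minimal in $P-L$, of color $a$. By minimality of $|\beta|$, Proposition 6.3(b) holds for $P-L$. So $\delta(P-L-w,\beta)>0$, and each ideal $I'$ in a translate accepts $a$. The ideal $X_aI'$ contains $w$, the least element of color $a$ in $P-L$. Deleting $w$ leaves an ideal of $P-L-w$ with census $c(I')$. The claim follows by induction.

If a color $a$ occurs in $I$, then $P_a$ is infinite, since otherwise the claim would fail for $L={\downarrow}P_a$. Call a color $a$ *balanced* if $c_a(I)=c_a(K)$. Consider neighbors $u\to v$ in $P$, with colors $a$ and $b$.

Suppose $a$ is balanced. Take $L={\downarrow}u-u$, and let $K'\subseteq I'$ be the ideals of $P-L$ with censuses $c(K)$ and $c(I)$. Since $u$ is minimal in $P-L$, both accept $a$, by Proposition 6.3(b). Formula (5.2) for $P-L$ then gives $I'\cap N=K'\cap N$. Here $N$ contains $v$, and hence all elements of $P-L$ of color $b$. So $b$ is balanced.

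Suppose instead that $a$ is not balanced. Then $a$ occurs in $I$, so $P_a$ is infinite and $\sigma(u)$ is defined. By rule (A) in the proof of Lemma 5.3, some element of color $b$ is covered by $\sigma(u)$. The preceding paragraph, applied to this pair, shows that $b$ is not balanced.

Since $P$ is connected, either all colors are balanced or none is. But the color of an element of $J-I$ is balanced, while the color of an element of $I-J$ is not. This contradiction proves the theorem. □

## 7 Necessity of free completion

**Theorem 7.1.** *Let $P$ be finitary and satisfy EC and ND. If the $m$-stackwise vectors span $M^m(P)$ for some $m\ge2$, then $P$ satisfies FC.*

We first extract a straightening law in the sense of [DEP].

**Lemma 7.2.** *Under these hypotheses, each monomial $f=p_{I_1}\cdots p_{I_m}$ agrees on $M^m(P)$ with a unique linear combination of flag monomials. Every flag that occurs has the same census as $(I_1,\dots,I_m)$, and its smallest ideal is contained in $I_1\cap\dots\cap I_m$.*

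*Proof.* By Proposition 4.2, the flag monomials of census $\beta$ form a basis of the dual of $M_\beta$. This gives existence, uniqueness, and the statement on censuses.

Take any linear extension, and let $\varphi$ be lexicographically greatest such that $p_\varphi$ occurs. By Lemma 4.1 the coefficient of $p_\varphi$ is $f(v_\varphi)$, and hence $\varphi\le_{\rm lex}\psi_f$. So every $\varphi$ that occurs satisfies $\varphi\le_{\rm lex}\psi_f$, for every linear extension.

Given such a $\varphi$, choose a linear extension that begins with its smallest ideal $L=\varphi^{-1}(m)$. Since $\psi_f\le m$ everywhere, we must have $\psi_f=m$ on $L$. □

*Proof of Theorem 7.1.* We first reduce to $m=2$. Let $m\geq3$, and let $f$ be a monomial of degree $m-1$. For each product $U$ of raising operators we have

$$(fp_\emptyset)(U\emptyset^m)=f(U\emptyset^{m-1}).$$

By Lemma 7.2, all flag monomials in the expansion of $fp_\emptyset$ are divisible by $p_\emptyset$. Cancelling it expresses $f$ on $M^{m-1}(P)$ as a combination of flag monomials. By Proposition 4.2(c), the hypothesis holds for $m-1$. So we may take $m=2$.

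By Lemma 5.2 it suffices to find a closure for a given fork $S=\{w_r,\dots,w_1,x,y\}$. Put $L={\downarrow}S-S$ and $F=P-L$. Since $M^2(F)\subseteq M^2(P)$, the last condition of Proposition 4.2(c) passes to $F$. We now work in $F$, where $S$ is an ideal.

Put $W_j=\{w_i:i>j\}$ for $0\le j\le r$. These are all the ideals contained in $W_0$. Put $A=W_0\cup\{x\}$ and $B=W_0\cup\{y\}$. Lemma 7.2 gives scalars $\xi_j$ such that

$$Q=p_Ap_B-\sum_{j=0}^r\xi_j\,p_{K_j}p_{W_j}$$

vanishes on $M^2(F)$. Here $K_j$ is the ideal of $F$ with census

$$c(S)+\epsilon_{\kappa(w_1)}+\dots+\epsilon_{\kappa(w_j)},$$

and the term is omitted, with $\xi_j=0$, if no such ideal exists. By (4.1), we have $K_j\supseteq K_0=S$.

Let $D$ be the derivation with $Dp_I=\sum p_{I-u}$, summed over the maximal elements $u$ of $I$. Then $(DQ)(v)=\sum_aQ(X_av)$, so $DQ$ also vanishes on $M^2(F)$. We compute

$$DQ=(p_A+p_B)\,p_{W_0}-\sum_{j=0}^r\xi_j(Dp_{K_j})\,p_{W_j}-\sum_{j=1}^r\xi_{j-1}\,p_{K_{j-1}}p_{W_j}.$$

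No element of $W_0$ is maximal in any $K_j$. So every monomial here has the form $p_Kp_{W_j}$ with $K\supsetneq W_0$, and it is a flag monomial. By Proposition 4.2(b), the polynomial $DQ$ is zero. Collecting the coefficient of each $p_{W_j}$ gives

$$\xi_0\,Dp_{K_0}=p_A+p_B,\qquad \xi_j\,Dp_{K_j}=-\xi_{j-1}\,p_{K_{j-1}}\quad(1\le j\le r).$$

By induction, each $\xi_j$ is nonzero, each $K_j$ exists, and $Dp_{K_j}=p_{K_{j-1}}$ for $j\ge1$. Thus $K_j=K_{j-1}\cup\{z_j\}$, where $z_j$ is the only maximal element of $K_j$. The census shows that $\kappa(z_j)=\kappa(w_j)$.

Since $L\subseteq{\downarrow}S$, the elements of $P$ strictly below $z_j$ are exactly those of $K_{j-1}\cup L$. The maximal ones are $x,y$ if $j=1$, and $z_{j-1}$ if $j\geq 2$. So $z_1,\dots,z_r$ is a closure of $S$ in $P$. □

## 8 Main result

**Theorem 8.1.** *Let $P$ be a finitary poset with an arbitrary coloring. The following are equivalent.*

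*(i) The poset $P$ is standard.*

*(ii) There is some $m\ge2$ such that, for every linear extension, the $m$-stackwise vectors form a basis of the complex span of $\mathcal V^m$.*

*(iii) The poset $P$ satisfies EC, ND, and FC.*

*If $P$ is finite, these are also equivalent to the following.*

*(iv) The poset $P$ is $d$-complete, it satisfies EC and ND, and the two ends of each $d_k$-interval have the same color.*

*Proof.* Clearly (i) implies (ii). Lemma 4.3 and Theorem 7.1 show that (ii) implies (iii). Assume (iii). By Theorem 6.1 and Proposition 4.2, the stackwise vectors form a basis of $M^m(P)$ for all $m$ and all linear extensions. The vectors of $\mathcal V^m$ have integer coordinates, so Proposition 4.2(a) gives (i).

For finite $P$, Lemma 5.2 shows that (iii) implies (iv). Conversely, (D1), (D2), and the color condition in (iv) give FC. □

**Corollary 8.2.** *A finite poset has a standard coloring if and only if it is $d$-complete. Its standard colorings are then exactly those obtained from the canonical coloring by merging colors without violating EC or ND.*

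*Proof.* Every $d$-complete poset has a coloring in which incomparable elements have different colors, the elements of any interval that is a chain have distinct colors, and the ends of each $d_k$-interval have the same color. This is [Pr2, Prop. 8.6]; see [NaOk, §2.1] for this formulation. Such a coloring satisfies (iv).

By the proof of Lemma 5.2, the diagonals of any standard coloring of a finite poset are the classes generated by identifying the ends of $d_k$-intervals. So they do not depend on the coloring. Both statements now follow from Theorem 8.1. □

**Remark 8.3.** (a) The bound $m\ge2$ in (ii) is sharp. Under EC and ND, the $1$-stackwise vectors are just the ideals, so they always form a basis of $V$.

(b) A standard poset need not be $\Gamma$-colored $d$-complete for any Dynkin diagram. A four element chain colored $a,b,c,a$ is standard, but NA would force a violation of UCB1 at $b$. The poset $\mathbb N\times\mathbb N$ with $\kappa(i,j)=i-j$ is standard and has infinitely many colors.

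(c) Axiom (D3) can fail in an infinite standard poset. For an example, order $\mathbb N\times\{0,1\}$ by $(i,s)<(j,t)$ when $i<j$, and color $(i,s)$ by $(i\bmod 2,\,s)$.

A full heap has no nonempty finite ideals, so for it the empty ideal must be replaced by another starting point. Let $P$ be any locally finite colored poset and let $L$ be any ideal, finite or not. Put

$$P^L=\{u\in P-L:\ {\downarrow}u-L\text{ is finite}\}.$$

This is a finitary convex subposet. Its finite ideals correspond to the ideals $I\supseteq L$ of $P$ with $I-L$ finite, compatibly with the raising operators. So $P^L$ is standard exactly when Definition 3.1 holds in $P$ with $L^m$ in place of $\emptyset^m$.

**Corollary 8.4.** *Let $P$ be any locally finite colored poset. Then $P^L$ is standard for every ideal $L$ if and only if $P$ satisfies EC, ND, and FC.*

*Proof.* The axioms EC and ND pass to convex subposets. If $S$ is a $d_k^-$-set of $P^L$, then an element $z$ supplied by FC in $P$ has ${\downarrow}z={\downarrow}S\cup\{z\}$, so it lies in $P^L$. Thus FC passes to $P^L$, and Theorem 8.1 applies.

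Conversely, a finite convex set $S$ is an ideal of $P^L$ for $L={\downarrow}S-S$. Taking $S$ to be two incomparable elements, or two neighbors, gives EC and ND for $P$. Now let $S$ be a $d_k^-$-set. The element supplied by FC in $P^L$ has the same lower covers in $P$, because $L\subseteq{\downarrow}S$. □

We can now prove the conjecture of [Str4, Rem. 8.2] and remove its finiteness assumption.

**Theorem 8.5.** *Let $\Gamma$ be any Dynkin diagram, and let $P$ be a $\Gamma$-colored $d$-complete or $\Gamma$-colored minuscule poset. Then $P^L$ is standard for every ideal $L$. In particular, $P$ is standard if it is finite or finitary.*

*Proof.* The axiom EC is assumed, and NA implies ND. By Lemma 5.2 and Corollary 8.4, it remains to close every fork. We use the following observation.

> (∗) Let $u\in P_a$. Let $T$ be a finite set of elements above $u$ with colors adjacent to $a$, none of which lies above an element of $P_a$ greater than $u$. If $\sum_{t\in T}-\theta_{\kappa(t),a}\ge2$, then some $z\in P_a$ has as its lower covers exactly the maximal elements of $T$.

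Indeed, by UCB1 the chain $P_a$ has a next element $z$ after $u$. By AC we have $T\subseteq(u,z)$. By ICE2, the set $T$ contains every element of $(u,z)$ whose color is adjacent to $a$. By NA and AC, each lower cover of $z$ is such an element. This proves (∗).

Given a fork, (∗) with $u=w_1$ and $T=\{x,y\}$ provides $z_1$. Suppose that $j\ge2$ and that $z_1,\dots,z_{j-1}$ have been found. Put $a=\kappa(w_j)$, and for $v\ge w_j$ put

$$s(v)=\sum_{w_j\le t\le v}\theta_{\kappa(t),a}.$$

Let $u$ be the greatest element of color $a$ in $[w_j,v]$. Each $t$ with a nonzero summand is comparable to all of $P_a$. So ICE2 gives

$$s(v)=2+\sum_{u<t\le v}\theta_{\kappa(t),a}. \tag{8.1}$$

Hence $s(v)=2$ if $\kappa(v)=a$, and $s(v)\le1$ otherwise, by NA.

If neither $x$ nor $y$ has color $a$, then $s(x)+s(y)\le2$. If, say, $\kappa(x)=a$, then $\kappa(y)$ is distant from $a$ by EC and AC. Then $s(x)=2$ and $s(y)=0$, so again $s(x)+s(y)\le 2$. Since $\kappa(z_i)=\kappa(w_i)$ for $i<j$, we conclude that

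$$s(z_{j-1})=s(x)+s(y)-2\le0 .$$

Apply (8.1) with $v=z_{j-1}$. It shows that (∗) applies to the set $T$ of elements $t$ with $u<t\le z_{j-1}$ whose colors are adjacent to $a$. The color $\kappa(z_{j-1})=\kappa(w_{j-1})$ is adjacent to $a$, so $z_{j-1}$ is the greatest element of $T$. Thus (∗) provides $z_j$. □

## 9 Implications for Demazure modules and full heaps

Let $P$ be a finite $\Gamma$-colored $d$-complete poset. By [Str2, Thm. 9], these posets are the dominant minuscule heaps of Stembridge [Ste]. In particular $\Gamma$ is acyclic, and so it is symmetrizable. Let $\mathfrak g$ be the Kac–Moody algebra with Chevalley generators $e_a,f_a$, simple roots $\alpha_a$, and simple coroots $\alpha_a^\vee$, where $\langle\alpha_b,\alpha_a^\vee\rangle=\theta_{ba}$. Let $\mathfrak n$ be the subalgebra generated by the $e_a$, and let $U_{\mathbb Z}(\mathfrak n)$ be the ring generated by their divided powers.

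Choose a weight $\lambda$ with

$$\langle\lambda,\alpha_a^\vee\rangle=1+\sum_{t>\max P_a}\theta_{\kappa(t),a}\qquad(a\in\Gamma).$$

It is dominant by UCB1. For a linear extension $x_1\prec\dots\prec x_p$, let $\pi=s_{\kappa(x_1)}\cdots s_{\kappa(x_p)}$ in the Weyl group. Let $v$ be a nonzero vector of weight $m\pi\lambda$ in the irreducible module $V(m\lambda)$. The *Demazure module* is $V_\pi(m\lambda)=U(\mathfrak n)v$. For simply laced $\Gamma$, the identification of $V$ with a Demazure module is announced in [Str4, §9] as planned work of Proctor. We include a proof for all types.

**Theorem 9.1.** *For every $m\ge1$, the vectors*

$$e_{\kappa(x_p)}^{(\psi(x_p))}\cdots e_{\kappa(x_1)}^{(\psi(x_1))}\,v,$$

*with $\psi$ ranging over the $P$-partitions bounded by $m$, form a basis of $V_\pi(m\lambda)$ and a $\mathbb Z$-basis of $U_{\mathbb Z}(\mathfrak n)v$. If $P$ is $\Gamma$-colored minuscule, then $V_\pi(m\lambda)=V(m\lambda)$.*

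*Proof.* For an ideal $I$ put $\mathrm{wt}(I)=\lambda-\sum_{t\notin I}\alpha_{\kappa(t)}$. If $P_a\subseteq I$, then $\langle\mathrm{wt}(I),\alpha_a^\vee\rangle\ge0$. Otherwise let $u$ be the least element of $P_a-I$. Then AC and ICE2 give

$$\langle\mathrm{wt}(I),\alpha_a^\vee\rangle=-1-\sum_{t\notin I,\ t<u}\theta_{\kappa(t),a}. \tag{9.1}$$

By NA, the pairing therefore equals $-1$ if $I$ accepts $a$, and it is nonnegative otherwise. In the first case $\mathrm{wt}(I)=s_a\mathrm{wt}(X_aI)$. So the $\mathrm{wt}(I)$ are extremal weights of $V(\lambda)$, and $\mathrm{wt}(\emptyset)=\pi\lambda$. They are distinct by (4.1).

Let $v_P$ be a highest weight vector. Put $v_I=f_{\kappa(t_1)}\cdots f_{\kappa(t_k)}v_P$, where $t_1,\dots,t_k$ is a linear extension of $P-I$. This is a nonzero extremal vector. It does not depend on the extension, since incomparable elements have distant colors. An extremal vector whose weight pairs nonnegatively with $\alpha_a^\vee$ is killed by $e_a$. Hence $e_av_I=e_af_av_{X_aI}=v_{X_aI}$ if $I$ accepts $a$, and $e_av_I=0$ otherwise. Thus $I\mapsto v_I$ embeds $V$ in $V(\lambda)$, with $X_a$ acting as $e_a$.

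An integrable highest weight module of a symmetrizable algebra is irreducible [Kac, Cor. 10.4]. So $v_P^{\otimes m}$ generates a copy of $V(m\lambda)$. This copy contains $v_\emptyset^{\otimes m}$, which we may take as $v$. The first statement is now Theorem 8.5.

If LCB1 holds, then (9.1) shows that $\mathrm{wt}(\emptyset)$ is antidominant. So every $f_a$ kills $v$, and $U(\mathfrak n)v=V(m\lambda)$. □

Every minuscule weight of a simple Lie algebra arises from a finite $\Gamma$-colored minuscule poset [Str3]. So Theorem 9.1, applied to the order dual to obtain downward vectors, extends [Str4, Thm. 9.5] to types $B$ and $C$.

Finally let $P$ be a full heap. An ideal is *proper* if it meets every $P_a$ in a nonempty proper subset. Any two proper ideals differ by finitely many elements, and their intersection is proper. Let $V$ now be spanned by the proper ideals, and let $Y_a$ delete a maximal element of color $a$. The operators $X_a$ and $Y_a$ define Green's representation of the derived affine algebra on $V$ [Gr1, Gr2].

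For a flag $I_1\supseteq\dots\supseteq I_m$ of proper ideals, put $\psi=\sum_j\mathbf 1_{I_j}$ and choose a linear extension $x_1,\dots,x_p$ of $I_1-I_m$. Define

$$v_\psi=X_{\kappa(x_p)}^{(\psi(x_p))}\cdots X_{\kappa(x_1)}^{(\psi(x_1))}\,(I_m)^m .$$

**Theorem 9.2.** *Let $P$ be a full heap and let $I$ be a proper ideal. The vectors $v_\psi$ do not depend on the chosen linear extensions. They are linearly independent, and they form a $\mathbb Z$-basis of the smallest subgroup $\Lambda$ of $V^{\otimes m}$ that contains $I^m$ and is stable under all divided powers of the $X_a$ and $Y_a$.*

*Proof.* Incomparable elements have distant colors, and by NA the raising operators of distant colors commute. This gives the independence from the extension. It also shows that $v_\psi$ is a stackwise vector of $P^L$ for each proper ideal $L\subseteq I_m$, since we may begin the extension with $I_m-L$.

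Let $E$ be the directed union of the spaces $M^m(P^L)$ over all proper ideals $L$. By Theorem 8.5 and Proposition 4.2(a), the $v_\psi$ form a basis of $E$. They also form a $\mathbb Z$-basis of the group $E_{\mathbb Z}$ of vectors in $E$ with integer coordinates.

The operators $X_a^{(m)}$ and $Y_a^{(m)}$ lead from $I^m$ to $L^m$ for every proper $L$. Hence $E_{\mathbb Z}\subseteq\Lambda$. Divided powers preserve integer coordinates, so for the reverse inclusion it suffices to show that each $Y_a$ preserves $E$.

Let $J$ be a proper ideal, and let $u\in J$ and $u'\notin J$ be consecutive in $P_a$. With $h_a$ defined as in Section 5, the axioms NA, AC, and ICE2 give

$$h_a(J)=1+\sum_{t\in J,\ u<t<u'}\theta_{\kappa(t),a}.$$

So adjoining an element of color $b$ changes $h_a$ by $\theta_{ba}$. It follows that $[X_a,Y_a]$ acts by a scalar on $UL^m$, for every product $U$ of raising operators. As in Proposition 6.3, the operator $Y_a$ commutes with $X_b$ for $b\ne a$. Finally, $Y_aL^m$ is either $0$ or $X_a^{(m-1)}(Y_aL)^m$. Induction on the length of $U$ now gives $Y_aUL^m\in E$. □

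Thus multichains of proper ideals index an integral weight basis of the module generated by $I^m$. This is the analog of Seshadri's indexing for these affine representations, which have no highest weight.
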